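\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\cv}{\operatorname{Conv}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\mbox{$\times\hspace*{-0.228cm}\times$}}
\numberwithin{equation}{section}

\begin{document}
\title[Plateau's laws for surfaces spanning graphs]{Plateau's laws for soap film-like surfaces spanning graphs of total curvature at most $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

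\begin{abstract}
Let $\Gamma$ be a graph in a Cartan--Hadamard manifold $M^n$ with $K_M\le-\kappa^2$, and let $\Sigma$ be an integral $2$-varifold which is strongly stationary with respect to $\Gamma$. We prove that if
\[
TC(\Gamma)<4\pi+\kappa^2\inf_{p\in\cv(\Gamma)}\area(p\cone\Gamma),
\]
then the singular set of $\Sigma\setminus\Gamma$ consists of $Y$-curves and finitely many $T$-points. The dimension $n$ is arbitrary, and $\Sigma$ need not be minimizing or piecewise smooth. The constant $4\pi$ is optimal, and we treat the case of equality. The proof rests on a classification, in every codimension, of the stationary integral $2$-cones of density at most $2$, which answers a question of Colombo, Edelen, and Spolaor. We also show that $TC(\Gamma)<4\pi$ gives no uniform bound on the number of $T$-points, even for minimizing sets in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

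Ekholm, White, and Wienholtz \cite{EWW} showed that the total curvature of a closed curve in $\R^n$ controls the density of the minimal surfaces which it bounds. They deduced that a branched minimal surface is embedded if its boundary has total curvature at most $4\pi$, and that a soap film-like surface has no interior singularities if the total curvature is less than $3\pi$. Choe and Gulliver \cite{CG} carried the first result over to Riemannian manifolds. There the bound involves the area, counted with multiplicity, of the geodesic cone $p\cone\Gamma$ over the boundary $\Gamma$ with vertex $p$.

Gulliver and Yamada \cite{GY} allowed $\Gamma$ to be a \emph{graph}. By this we mean an embedded finite union of arcs, $C^2$ in their interiors and $C^1$ up to their ends, which meet only at their ends, the \emph{vertices}. Let $\Gamma^{\rm reg}$ be the complement of the vertices, and let $T_i(q)$ be the unit tangent vectors pointing from a vertex $q$ into $\Gamma$. The \emph{cone total curvature} of $\Gamma$ is
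\[
TC(\Gamma)=\int_{\Gamma^{\rm reg}}|\vec k|\,ds+\sum_q tc(q),\qquad
tc(q)=\sup_{|e|=1}\sum_i\Big(\frac\pi2-\angle(T_i(q),e)\Big).
\]
We always assume that it is finite.

Two singular cones occur in soap films \cite{Taylor}. The $Y$-cone is a union of three half-planes at angles of $120^\circ$ and has density $3/2$. The $T$-cone is the cone from the center of a regular tetrahedron over its edges and has density $C_T=\frac3\pi\arccos(-\frac13)$. Suppose that $M$ is complete and simply connected with $K_M\le-\kappa^2\le0$. Let $\cv(\Gamma)$ be the closed convex hull of $\Gamma$, and put
\[
\mathcal A(\Gamma)=\inf_{p\in\cv(\Gamma)}\area(p\cone\Gamma).
\]
Building on \cite{GY}, Gulliver, Park, Pyo, and Seo \cite{GPPS} proved that if
\[
TC(\Gamma)\le 2\pi C_T+\kappa^2\mathcal A(\Gamma),\qquad 2\pi C_T\approx3.649\pi,
\]
then a soap film-like surface spanning $\Gamma$ has only $Y$-singularities or is part of a $T$-cone. Their theorem requires that $\dim M=3$, that the surface be $(\mathbf M,0,\delta)$-minimal, and that it be a finite union of pieces which are $C^1$ up to the boundary.

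In this paper we remove all three requirements and reach the optimal constant. Let $\Sigma$ be any integral varifold in $M^n$ which is strongly stationary with respect to $\Gamma$. We shall prove that the conclusion above holds for $\Sigma$, and that under the weaker assumption
\[
TC(\Gamma)<4\pi+\kappa^2\mathcal A(\Gamma)
\]
the only singularities of $\Sigma\setminus\Gamma$ are $Y$-curves and finitely many $T$-points (Theorem \ref{thm:main}). We also determine the possible tangent cones along $\Gamma^{\rm reg}$, and show that in the case of equality other interior singularities occur only on cones. Section \ref{sec:pos} gives the corresponding results when $K_M\le b^2$. In Section \ref{sec:ex} we show that $4\pi$ cannot be increased, and we construct graphs in $\R^3$ with $TC(\Gamma)<4\pi$ which bound soap films with arbitrarily many $T$-points (Theorem \ref{thm:many}).

The obstacle in dimensions $n>3$ has been the lack of a list of cones of low density. For $n=3$ such a list follows from the classification of equiangular nets in $\Sp^2$ \cite{Heppes}; see \cite{RS}. In $\R^n$, David \cite{D1} proved that there is a gap above $3/2$ in the densities of minimizing cones, and Matinpour \cite{Mat} showed that a stationary net with the combinatorics of the tetrahedron is the regular one. Colombo, Edelen, and Spolaor \cite[Section 2.2]{CES} asked whether the $T$-cone has the least density among polyhedral cones in every codimension. We shall prove that it does. Indeed, the plane, the $Y$-cone and the $T$-cone are the only stationary integral $2$-cones in $\R^n$ of density less than $2$ (Theorem \ref{thm:nets}).

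The proofs run as follows. By Crofton's formula, a net in $\Sp^{n-1}$ of length less than $4\pi$ meets some equator in at most three points; this step is in the spirit of Milnor \cite{Milnor}. The balance of torques on a hemisphere puts the edges through these points in a common $\Sp^2$, and an integration by parts shows that the whole net lies there. We combine this with a varifold form of the density estimate of \cite{EWW,GY,GPPS} and with the regularity theorems of \cite{A1,Simon,CES}. To keep $T$-points away from $\Gamma$, we show that as $p$ approaches $\Gamma$, an integer multiple of $1/2$ lies between the density at $p$ and its upper bound.

\section{Preliminaries}

Let $M$ be a complete Riemannian manifold of dimension $n\ge3$. A \emph{surface} $\Sigma$ will be a compactly supported integral $2$-varifold in $M$. We write $\mu$ for its area measure, $\Theta(\Sigma,p)=\lim_{\rho\to0}\mu(B_\rho(p))/\pi\rho^2$ for its density, and $\Sigma$ also for its support. The piecewise smooth surfaces of \cite{GY,GPPS} are included. Along $\Gamma$, the symbol $\perp$ denotes the component normal to $\Gamma$.

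\begin{df}[\cite{EWW}]
$\Sigma$ is \emph{strongly stationary} with respect to $\Gamma$ if, for every smooth vector field $X$,
\begin{equation}\label{eq:ss}
\int\Div_\Sigma X\,d\mu\le\int_\Gamma|X^\perp|\,ds.
\end{equation}
\end{df}

Equivalently, the left side equals $\int_\Gamma\langle X,\nu_\Sigma\rangle\,ds$ for a measurable normal field $\nu_\Sigma$ with $|\nu_\Sigma|\le1$. In particular $\Sigma$ is stationary in $M\setminus\Gamma$, and $\Theta\ge1$ on $\Sigma\setminus\Gamma$.

\begin{df}[cf.\ \cite{Almgren}]\label{df:min}
Let $\Sigma$ be a compact rectifiable set of finite area which is the support of $\Ha^2|_\Sigma$. It is \emph{$(\mathbf M,0,\delta)$-minimal} with respect to $\Gamma$ if
\[
\Ha^2(\Sigma\cap W)\le\Ha^2(\phi(\Sigma\cap W)),\qquad W=\{x:\phi(x)\ne x\},
\]
for every Lipschitz map $\phi:M\to M$ with $\overline W\cap\Gamma=\emptyset$ and $\operatorname{diam}(W\cup\phi(W))<\delta$.
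\end{df}

As in \cite{GPPS}, and unlike \cite{Almgren}, we do not require $\phi(W)$ to avoid $\Gamma$. These sets are strongly stationary by Proposition \ref{prop:min} below.

We shall use the following regularity theorem. It is due to Allard \cite{A1,A2} for the plane and the half-plane, to Simon \cite{Simon} for the $Y$-cone (see also \cite{CES}), and to Colombo, Edelen, and Spolaor \cite[Theorem 1.2]{CES} for the $T$-cone. All cones in the statement have multiplicity one.

\begin{thm}\label{thm:reg}
{\rm (a)} Suppose that an integral $2$-varifold in a Euclidean space of any dimension has bounded mean curvature near $p$, and that one tangent cone at $p$ is a plane, a $Y$-cone or a $T$-cone. Then near $p$ it has multiplicity one and is a $C^{1,\alpha}$ perturbation of that cone.

{\rm (b)} If stationary integral varifolds converge in a ball to a plane or a $Y$-cone, then in any smaller ball they are eventually $C^{1,\alpha}$ perturbations of it, and they converge in $C^1$. The same holds for a half-plane, if the varifolds are stationary off smooth arcs which lie in their supports and converge smoothly to its edge; these arcs are then their boundaries.
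\end{thm}

By an isometric embedding of $M$, part (a) applies to stationary surfaces in $M$. We say that $\Sigma$ \emph{obeys Plateau's laws} if every point of $\Sigma\setminus\Gamma$ is of one of the three kinds in (a). We call these regular points, $Y$-points and $T$-points. The $Y$-points then form curves, and the $T$-points form a closed discrete subset of $\Sigma\setminus\Gamma$.

\section{Stationary cones of density at most two}

A \emph{net} $N$ in $\Sp^{n-1}$ is a finite sum of great circle arcs, its \emph{edges}, which have positive integer multiplicities and meet only at their ends. We subdivide edges whenever convenient. Everything below is counted with multiplicity. Let $L$ be the length of $N$. Let $\val(x)$ be the number of unit tangent vectors pointing from $x$ into $N$, and let $-\nu(x)$ be their sum. We call $x$ a \emph{junction} if $\val(x)\ge3$, and we call $N$ \emph{stationary at $x$} if $\nu(x)=0$. A \emph{meridian with poles $\pm x$} is a half great circle from $x$ to $-x$.

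By Allard and Almgren \cite{AA}, the link of a stationary integral $2$-cone of density $\Theta$ is a net of length $2\pi\Theta$ which is stationary everywhere. The links of the $Y$-cone and the $T$-cone will be called the $Y$-net and the $T$-net.

Along a unit speed great circle $\gamma$ the bivector $\gamma\wedge\gamma'$ is constant. Hence every net satisfies the balance of torques
\begin{equation}\label{eq:torque}
\sum_x x\wedge\nu(x)=0.
\end{equation}
The first lemma is a form of the monotonicity formula.

\begin{lem}\label{lem:val}
Let $N$ be stationary except possibly at $\pm v$. Then $\nu(v)=\nu(-v)=:\nu$. Moreover $L\ge\pi\val(v)$, with equality only if $N$ is a sum of meridians with poles $\pm v$. For $x\ne\pm v$,
\begin{equation}\label{eq:val}
L\ge\pi\val(x)+\frac{\pi\langle\nu,x\rangle}{\sin\dist(x,v)}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:torque}. Let $x$ be any point, $r=\dist(x,\cdot)$, and $f(r)=r-\pi$ or $f(r)=r-\pi/2$. In both cases $f(r)\cot r<1$ on $(0,\pi)$. Therefore along each edge
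\begin{equation}\label{eq:fr}
(f(r)r')'=r'^2+f(r)\cot r\,(1-r'^2)\le1,
\end{equation}
with equality only where $r'^2=1$. On the other hand,
\begin{equation}\label{eq:frint}
\int_N(f(r)r')'=-f(0)\val(x)+f(\pi)\val(-x)+\sum_{y\ne\pm x}f(r(y))\langle\nabla r,\nu(y)\rangle.
\end{equation}
Take $f=r-\pi$. For $x=v$ we get the second claim. For $x\ne\pm v$ we have $\langle\nabla r,\nu\rangle=-\langle\nu,x\rangle/\sin r(v)$ at both $v$ and $-v$, and $f(r(v))+f(r(-v))=-\pi$. This gives \eqref{eq:val}.
\end{proof}

\begin{lem}\label{lem:quot}
Let $h$ and $u$ be linear functions on $\R^n$. Let $Z\subset N$ be a finite set outside which $N$ is stationary and $h\ne0$. If $u/h$ is constant on each edge ending at $Z$, then it is constant on every edge.
\end{lem}

\begin{proof}
On each edge $h''=-h$ and $u''=-u$, so $w=hu'-uh'=h^2(u/h)'$ is constant. It vanishes on the edges ending at $Z$. On any other edge, $\int h^2((u/h)')^2$ is the difference of the values of $wu/h$ at the two ends. At a point $x\notin Z$, the values of $w$ on the edges directed towards $x$ add up to $h(x)u(\nu(x))-u(x)h(\nu(x))=0$. Summing over the edges gives $\int_Nh^2((u/h)')^2=0$.
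\end{proof}

\begin{thm}\label{thm:nets}
Let $C\ne0$ be a stationary integral $2$-cone in $\R^n$ of density $\Theta$. If $\Theta<2$, then $C$ is a plane, a $Y$-cone or a $T$-cone, with multiplicity one. If $\Theta=2$, then $C$ is a sum of two planes, or of four half-planes with a common edge.
\end{thm}

\begin{proof}
Let $N$ be the link, so that $L\le4\pi$. If some point has valence at least $4$, Lemma \ref{lem:val} shows that $N$ is a sum of four meridians with common poles. Otherwise $N$ has multiplicity one, and three edges meet at $120^\circ$ at each junction. If there is no junction, $N$ consists of one or two great circles. So we assume that there is a junction, and we must show that $N$ is the $Y$-net or the $T$-net.

Call a linear function \emph{generic} if it vanishes at no junction and does not vanish identically on any edge.

\smallskip
\emph{Step 1. Some generic function has at most three zeros on $N$.}
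The generic functions form an open set of full measure, on which the number of zeros is locally constant. By Crofton's formula the mean number of zeros is $L/\pi\le4$. So if the claim fails, every generic function has exactly four zeros.

Fix a junction $x$. Choose a linear function $h$ with $h(x)=0$ which vanishes at no junction other than $\pm x$ and does not vanish identically on any edge. Let $k$ be the number of its zeros on $N\setminus\{\pm x\}$. For small $\eps>0$ the two functions $h\pm\eps\langle x,\cdot\rangle$ are generic. On each short arc issuing from $x$ or $-x$, exactly one of them has a zero. Hence
\[
2k+3+\val(-x)=8.
\]
As $\val(-x)\in\{0,2,3\}$, we get $k=1$. Let $y$ be this zero and $t$ a unit tangent to $N$ at $y$. Applying \eqref{eq:torque} to $N\cap\{h\ge0\}$, we find that $y\wedge t=x\wedge w$ for some vector $w$. Thus the plane of the edge through $y$ is spanned by $x$ and $y$, and $h$ vanishes on it. This is a contradiction.

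\smallskip
\emph{Step 2. $N$ lies in a great $2$-sphere.}
Let $h$ be generic, with zero set $Z=\{x_1,\dots,x_k\}$ on $N$ and $k\le3$. On each component of $N$ we have $\int h=-\int h''=0$, so each component meets $Z$. Let $t_i$ be the unit tangent at $x_i$ which points into $\{h>0\}$, and put $\omega_i=x_i\wedge t_i$. By \eqref{eq:torque} for $N\cap\{h\ge0\}$, we have $\sum\omega_i=0$. In particular $k\ge2$.

Let $V=\operatorname{span}(x_1,t_1,x_2,t_2)$. The bivector $\omega_1+\omega_2$ is zero or simple, so $\omega_1\wedge\omega_2=0$ and $\dim V\le3$. If $k=3$, then $\omega_3\in\Lambda^2V$, so $x_3,t_3\in V$. Now let $u$ be a linear function vanishing on $V$. It vanishes on the edges ending at $Z$. By Lemma \ref{lem:quot}, $u/h$ is constant on each component of $N\setminus Z$. Each such component contains an edge ending at $Z$, so $u=0$ on $N$. Hence $N\subset V$.

\smallskip
\emph{Step 3. Nets in $\Sp^2$.}
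We could now consult the list in \cite{Heppes}, but a direct argument is short. The faces of $N$ are convex polygons with angles of $120^\circ$. A face with $k$ sides has area $2\pi-k\pi/3$, so $2\le k\le5$. If one face is a lune, then by convexity its neighbors are lunes with the same vertices, and $N$ is the $Y$-net. Assume that there is no lune.

A triangular face has area $\pi$ and sides of length $\vartheta=\arccos(-1/3)$. A face with two consecutive sides of length $\vartheta$ contains such a triangle. Since its area is at most $\pi$, it equals that triangle. So if two triangular faces share a side, the remaining faces at the two ends of that side are triangles too, and $N$ is the $T$-net.

Suppose finally that no two triangular faces share a side. Then every other face borders triangles along at most two sides. If there are $a$ triangles and $a'$ other faces, then $3a\le2a'$ and $a'\ge1$. Write $P$ and $A$ for the perimeter and area of a face. For a triangle, $P-2A=3\vartheta-2\pi>-0.56$. For $k=4,5$, the isoperimetric inequality $P^2\ge A(4\pi-A)$ gives $P-2A>0.49$. Summing over the faces,
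\[
2L-8\pi\ge0.49\,a'-0.56\,a>0,
\]
contrary to $L\le4\pi$.
\end{proof}

At the boundary we shall need nets which may fail to be stationary at two antipodal points. The links of minimizing cones of this kind in $\R^3$ are studied in \cite{DG}. The following statement holds in all dimensions and assumes no minimizing property.

\begin{prop}\label{prop:pins}
Let $N$ be stationary except possibly at $\pm v$, and let $L<3\pi$. Then $N$ is a great circle or a sum of at most two meridians with poles $\pm v$.
\end{prop}

\begin{proof}
In this proof all meridians have poles $\pm v$. Subtract meridians from $N$ as long as possible. If the remainder has no junction other than $\pm v$, then it is empty or a union of great circles, and the conclusion follows from $L<3\pi$. So we may assume that $N$ contains no meridian and has a junction other than $\pm v$. We derive a contradiction.

Put $h=-\langle\nu,\cdot\rangle$. By \eqref{eq:val}, $h>0$ at every junction other than $\pm v$. In particular $\nu\ne0$, and $\pm v\in N$.

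Suppose that $v$ or $-v$ has valence $1$. Then $|\nu|=1$, and adding the meridian with midpoint $\nu$ produces a stationary net of length less than $4\pi$. It contains a half great circle, so by Theorem \ref{thm:nets} it is a great circle or a $Y$-net with junctions $\pm v$. Then $N$ contains a meridian, which is excluded. Hence $\val(\pm v)\ge2$.

Next suppose that $h(y)\le0$ at some $y\in N\setminus\{\pm v\}$. The great circle along which $N$ passes through $y$ stays in $N$ until it reaches $\pm v$ or enters $\{h>0\}$. As $N$ contains no meridian, this circle misses $\pm v$, and $N$ contains a half $H$ of it. Let $r=\dist(v,\cdot)$ and $f=r-\pi/2$. Both $f(r)$ and $r'$ change sign from one end of $H$ to the other, so $\int_H(f(r)r')'=0$. Now \eqref{eq:fr} and \eqref{eq:frint} give
\[
L-\pi\ge\frac\pi2\big(\val(v)+\val(-v)\big)\ge2\pi,
\]
which is false. Thus $h>0$ on $N\setminus\{\pm v\}$.

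Let $u$ be any linear function with $u(v)=0$. Since $h(v)=0$ as well, $u/h$ is constant on the edges ending at $\pm v$. By Lemma \ref{lem:quot} it is constant on every edge. So on the plane of any edge all such $u$ are multiples of $h$, which means that this plane contains $v$. Hence every edge lies on a meridian. By stationarity $N$ contains that whole meridian, a contradiction.
\end{proof}

\section{Density estimates}\label{sec:dens}

We treat both signs of the curvature bound together. Suppose $K_M\le c$, and let $\sigma''+c\sigma=0$, $\sigma(0)=0$, $\sigma'(0)=1$. Put
\[
\varphi=\frac{\lambda+(1-\lambda)\sigma'}{\sigma},\qquad \psi=\varphi\,\frac{\sigma'}{\sigma}-\varphi',
\]
where $c$, $\lambda$ and a radius $R$ are as in one of the following cases:
\begin{itemize}
\item[(I)] $c=-\kappa^2\le0$, $\lambda=1$, $R=\infty$;
\item[(II)] $c=b^2>0$, $\lambda\in\{0,1\}$, $R=\pi/(2b)$;
\item[(III)] $c=b^2>0$, $\lambda=1/2$, $R=\pi/b$.
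\end{itemize}
In each case $\varphi>0$, $\varphi'<0$ and $\psi>0$ on $(0,R)$. For instance, in case (III) we have $\varphi=\frac b2\cot\frac{br}2$ and $\psi=2\varphi^2$. Also $\varphi'+\varphi\sigma'/\sigma=-(1-\lambda)c\le0$, and $r\varphi\to1$, $r^2\psi\to2$ as $r\to0$.

In this section $\Sigma$ is strongly stationary with respect to $\Gamma$. We assume that for each $p\in\Sigma$, the function $r=\dist(p,\cdot)$ on $\Sigma\cup\Gamma$ is less than $R$ and less than the injectivity radius at $p$. The Hessian comparison theorem, $\nabla^2r\ge\frac{\sigma'}{\sigma}(g-dr^2)$, gives
\begin{equation}\label{eq:E}
E:=\Div_\Sigma(\varphi(r)\nabla r)+(1-\lambda)c\ \ge\ \psi(r)\,(1-|\nabla_\Sigma r|^2)\ \ge\ 0.
\end{equation}
The next lemma takes the place of the Gauss--Bonnet formula for cones used in \cite{CG,GY,GPPS}.

\begin{lem}\label{lem:arc}
Let $\gamma:[0,l]\to\Gamma\setminus\{p\}$ be a unit speed subarc of an edge. Then
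\[
\int_\gamma\varphi(r)|(\nabla r)^\perp|\,ds\le\int_\gamma|\vec k|\,ds+\big[\arcsin r'\big]_0^l+\lambda c\area(p\cone\gamma).
\]
\end{lem}

\begin{proof}
Put $w=\gamma'-r'\nabla r$, so that $|w|=\sqrt{1-r'^2}=|(\nabla r)^\perp|$. Where $w\ne0$, let $f(t)$ be the length of the Jacobi field along the geodesic from $p$ which vanishes at $t=0$ and equals $w/|w|$ at $t=r$. Then $\nabla^2r(w,w)=f'(r)|w|^2$, and the cone has area $\int_\gamma|w|\int_0^rf\,dt\,ds$. Since $K_M\le c$, we have $F:=f''+cf\ge0$, and
\[
f(t)=f'(0)\sigma(t)+\int_0^t\sigma(t-u)F(u)\,du.
\]
Now $\sigma'(t)+\lambda c\int_0^t\sigma=(\varphi\sigma)(t)$, the function $\varphi$ is decreasing, and $f(r)=1$. Hence
\begin{equation}\label{eq:jac}
f'(r)+\lambda c\int_0^rf=f'(0)(\varphi\sigma)(r)+\int_0^r(\varphi\sigma)(r-u)F(u)\,du\ge\varphi(r).
\end{equation}
Along $\gamma$ we have $r''\ge f'(r)|w|^2-|\vec k||w|$. So for $0<\theta<1$,
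\[
(\arcsin\theta r')'\ge\frac{\theta|w|}{\sqrt{1-\theta^2r'^2}}\,\big(f'(r)|w|-|\vec k|\big).
\]
The fraction lies in $[0,1]$ and tends to $1$ as $\theta\to1$ wherever $w\ne0$. By dominated convergence, $\int_\gamma f'(r)|w|\le\int_\gamma|\vec k|+[\arcsin r']_0^l$. Together with \eqref{eq:jac} this proves the lemma.
\end{proof}

Fix a smooth function $\chi$ with $\chi=1$ on $[0,\frac14]$, $\chi'<0$ on $(\frac14,1)$ and $\chi=0$ on $[1,\infty)$. Write $\chi_\rho=\chi(r/\rho)$, and define
\begin{gather*}
I_\Sigma(p,\rho)=-\int\frac{\chi'(r/\rho)}{\rho}\,\varphi(r)|\nabla_\Sigma r|^2\,d\mu,\qquad
I_\Gamma(p,\rho)=\int_\Gamma\chi_\rho\,\varphi(r)|(\nabla r)^\perp|\,ds,\\
I(p,\rho)=I_\Sigma(p,\rho)+I_\Gamma(p,\rho)+(1-\lambda)c\int\chi_\rho\,d\mu.
\end{gather*}
All three terms are nonnegative. By Lemma \ref{lem:arc}, $I_\Gamma$ is finite even when $p\in\Gamma$. For large $\rho$, $I(p,\rho)$ takes the constant value
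\[
I(p,\infty)=\int_\Gamma\varphi(r)|(\nabla r)^\perp|\,ds+(1-\lambda)c\area(\Sigma).
\]
The following is a version of the extended monotonicity formula of \cite{EWW}; compare also \cite{D2}.

\begin{lem}\label{lem:mono}
For $p\in\Sigma$ and $\rho_1<\rho_2$,
\begin{equation}\label{eq:mono}
I(p,\rho_2)-I(p,\rho_1)\ge\int(\chi_{\rho_2}-\chi_{\rho_1})E\,d\mu\ge0.
\end{equation}
Moreover $\mu(B_\rho(p))=O(\rho^2)$, every sequence of blow-ups at $p$ subconverges to an integral cone, and $I(p,\rho)\to2\pi\Theta(\Sigma,p)$ as $\rho\to0$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:mono} is \eqref{eq:ss} for $X=(\chi_{\rho_2}-\chi_{\rho_1})\varphi\nabla r$. It shows that $I_\Sigma$ is bounded as $\rho\to0$, and by \eqref{eq:E} that $r^{-2}(1-|\nabla_\Sigma r|^2)$ is integrable near $p$. These two facts give $\mu(\{\rho/3\le r\le2\rho/3\})=O(\rho^2)$, and hence $\mu(B_\rho(p))=O(\rho^2)$.

The blow-ups at scales $\rho_j\to0$ therefore have locally bounded mass and first variation. By Allard's compactness theorem \cite{A1} they subconverge to an integral varifold $C$. By the integrability just noted, the radial direction is tangent to $C$ almost everywhere. Also $C$ satisfies \eqref{eq:ss} with $\Gamma$ replaced by its tangent rays at $p$, if any, counted with multiplicity. Its first variation thus vanishes on radial fields, and it follows that $C$ is a cone. Finally $I_\Sigma(p,\rho_j)\to2\pi\Theta(C,0)$, while the other two terms of $I$ tend to $0$. As $I$ is monotone, $\Theta(C,0)$ does not depend on the sequence, and so equals $\Theta(\Sigma,p)$.
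\end{proof}

We say that $\Sigma$ is a \emph{totally geodesic cone of type $C$} if $C$ is a tangent cone at some $p\in\Sigma\setminus\Gamma$, $\Sigma\subset\exp_p(C)$, and the regular part of $\Sigma$ is totally geodesic with Gauss curvature $c$.

\begin{prop}\label{prop:dens}
For $p\in\Sigma\setminus\Gamma$,
\[
2\pi\Theta(\Sigma,p)\le I(p,\infty)\le TC(\Gamma)+c\big(\lambda\area(p\cone\Gamma)+(1-\lambda)\area(\Sigma)\big).
\]
If the first inequality is an equality and $C$ is a tangent cone at $p$, then $\Sigma$ is a totally geodesic cone of type $C$.
\end{prop}

\begin{proof}
The first inequality is contained in Lemma \ref{lem:mono}. For the second, sum Lemma \ref{lem:arc} over the edges. An end with inward tangent $T_i(q)$ contributes $\frac\pi2-\angle(T_i(q),-\nabla r)$, so the ends at $q$ together contribute at most $tc(q)$.

Suppose that $2\pi\Theta(\Sigma,p)=I(p,\infty)$. Then both inequalities in \eqref{eq:mono} are equalities. Hence $E=0$ a.e.\ on $\Sigma$, and $\langle\nabla r,\nu_\Sigma\rangle=|(\nabla r)^\perp|\ge0$ a.e.\ on $\Gamma$. By \eqref{eq:E}, $\nabla r$ is tangent to $\Sigma$ and the Hessian comparison is an equality on the tangent planes. Thus $\Div_\Sigma(\nabla r/\sigma)=0$, and for every smooth $f\ge0$ vanishing near $p$,
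\[
\int\frac{\partial_rf}{\sigma}\,d\mu=\int_\Gamma\frac f\sigma\langle\nabla r,\nu_\Sigma\rangle\,ds\ge0.
\]
Let $\rho_j$ be scales which produce $C$. Take $f=(1-\chi_{\rho_j})e^{-r}u$, where $u\ge0$ is a smooth function of the direction from $p$ which vanishes on the link of $C$. The term in which $\chi_{\rho_j}$ is differentiated tends to $0$. We are left with $\int e^{-r}u\,\sigma^{-1}d\mu\le0$. Since $u$ is arbitrary, $\Sigma\subset\exp_p(C)$.

At a regular point other than $p$, let $w$ be a unit tangent vector orthogonal to $\nabla r$. Equality in the Hessian comparison gives $\nabla_w\nabla r=(\sigma'/\sigma)w$. Also $\nabla_{\nabla r}\nabla r=0$, and the mean curvature vanishes. So the second fundamental form is zero. The Riccati equation gives the Gauss curvature $-(\sigma'/\sigma)'-(\sigma'/\sigma)^2=c$.
\end{proof}

\begin{prop}\label{prop:bdry}
Suppose that $I(p,\infty)\le2\pi\Lambda$ for all $p\in\Sigma\setminus\Gamma$, where $\Lambda<2$. Let $q\in\Sigma\cap\Gamma$.

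{\rm (a)} If $p_j\in\Sigma\setminus\Gamma$ and $p_j\to q$, then $\limsup\Theta(\Sigma,p_j)\le3/2$.

{\rm (b)} If $q\in\Gamma^{\rm reg}$, then each tangent cone at $q$ has multiplicity one and is a plane, a half-plane bounded by $T_q\Gamma$, or a pair of such half-planes at an angle of at least $120^\circ$.
\end{prop}

\begin{proof}
Consider points $p_j\to q$ in $\Sigma\setminus\Gamma$ and scales $\rho_j\to0$. If $q$ is a vertex, let $\rho_j=\dist(p_j,q)$. Otherwise let $\dist(p_j,q)/\rho_j\to0$; here either of the two sequences may be prescribed. After passing to a subsequence, the blow-ups of $\Sigma$ at $q$ converge to a cone $C$, and the images of $p_j$ converge to a point $x$. If $q$ is a vertex, then $|x|=1$, and we let $m\ge0$ be the number of indices $i$ with $T_i(q)=x$. Otherwise $x=0$, and we let $m=1$.

For small $\eps>0$, the blow-ups of $\Gamma$ meet $B_{2\eps}(x)$ in $m$ arcs, each converging in $C^1$ to a diameter. We claim that
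\begin{equation}\label{eq:mpi}
I_\Gamma(p_j,\eps\rho_j)\to m\pi.
\end{equation}
Let $\gamma_j\subset\Gamma$ be one of these arcs, and let $r=\dist(p_j,\cdot)$. On the part of $\gamma_j$ where $r\ge\eps\rho_j/4$, we have $|(\nabla r)^\perp|\to0$ uniformly. So $\gamma_j$ contributes $\int_{\gamma_j}\varphi|(\nabla r)^\perp|\,ds+o(1)$. This is at most $\pi+o(1)$ by Lemma \ref{lem:arc}, because $|\vec k|$ is integrable. Up to a factor $1+o(1)$, the integral is also the length of the radial projection of $\gamma_j$ to the unit sphere of $T_{p_j}M$. The ends of that projection become antipodal, so the integral is at least $\pi-o(1)$. This proves \eqref{eq:mpi}.

By varifold convergence, $I_\Sigma(p_j,\eps\rho_j)$ tends to the Euclidean quantity $I_C(x,\eps)$. The first variation of $C$ vanishes on fields which are radial from $x$ and supported near $x$. So the proof of Lemma \ref{lem:mono} applies to $C$ at $x$, and $I_C(x,\eps)\to2\pi\Theta(C,x)$ as $\eps\to0$. Since $2\pi\Theta(\Sigma,p_j)\le I(p_j,\eps\rho_j)\le2\pi\Lambda$, we obtain
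\begin{equation}\label{eq:half}
1\le\limsup\Theta(\Sigma,p_j)\le\Theta(C,x)+\frac m2\le\Lambda<2.
\end{equation}
For (a) it now suffices to show that $2\Theta(C,x)$ is an integer.

If $x\ne0$, a tangent cone of $C$ at $x$ is integral and invariant under translation along $x$. It is therefore a finite sum of half-planes, and $2\Theta(C,x)$ is an integer.

If $x=0$, then $C$ is strongly stationary with respect to the line $\ell=T_q\Gamma$, and $1/2\le\Theta(C,0)<3/2$ by \eqref{eq:half}. We use Allard's reflection \cite{A2}. Let $J$ be the identity on $\ell$ and minus the identity on $\ell^\perp$. For any field $X$, the field $X+J\circ X\circ J$ is tangent to $\ell$ along $\ell$. Hence $C+J_\#C$ is stationary, and its link is a net. The link of $C$ is contained in this net and is stationary off $\ell$, so by the constancy theorem it is a net too. By Proposition \ref{prop:pins}, $C$ is a plane or a sum of one or two half-planes bounded by $\ell$. For two half-planes, $|\nu_C|\le1$ says that their angle is at least $120^\circ$. This proves (b) and completes the proof of (a).
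\end{proof}

\section{Regularity in nonpositively curved spaces}

We first show that our results apply to minimal sets without any assumption on their behavior near $\Gamma$. Competitors which sweep out a strip from the boundary are also used in \cite{D2}.

\begin{prop}\label{prop:min}
An $(\mathbf M,0,\delta)$-minimal set with respect to $\Gamma$, taken with multiplicity one, is strongly stationary with respect to $\Gamma$.
\end{prop}

\begin{proof}
Suppose first that $X$ vanishes near the vertices. By a nonnegative partition of unity we may assume that $X$ has small support. If the support misses $\Gamma$, then \eqref{eq:ss} follows by using the flow $\Phi_t$ of $-X$ as a competitor. Otherwise we may assume that it lies in a small chart with coordinates $(x,y)\in\R\times\R^{n-1}$ in which $\Gamma=\{y=0\}$.

Choose Lipschitz functions $\zeta,\beta,\theta$ with values in $[0,1]$ as follows. The function $\zeta$ has compact support in the chart and equals $1$ near the support of $X$. The function $\beta$ equals $1$ on $[\frac12,1]$ and $0$ outside $[\frac14,2]$. The function $\theta$ equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. For small $t,\rho>0$ put
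\[
P(x,y)=\big(x,\,(1-\zeta(x,y)\beta(|y|/\rho))\,y\big),\qquad \phi(x,y)=\Phi_{t\theta(|y|/\rho)}(P(x,y)),
\]
and extend $\phi$ by the identity. Then $\phi$ is admissible in Definition \ref{df:min}, and the Lipschitz constant of $P$ is bounded independently of $\rho$.

Outside the tube $\{|y|\le2\rho\}$ we have $\phi=\Phi_t$. At a point of the tube, either $\phi$ agrees with $P$ or $\Phi_t\circ P$, or its value lies in the strip $\Phi([0,t]\times\Gamma)$. The area of $\Sigma$ in the tube tends to $0$ with $\rho$. Minimality therefore gives
\[
\Ha^2(\Sigma)\le\Ha^2(\Phi_t(\Sigma))+\Ha^2(\Phi([0,t]\times\Gamma)).
\]
The last term is at most $t\int_\Gamma|X^\perp|\,ds+o(t)$. Letting $t\to0$ yields \eqref{eq:ss}.

At a vertex $q$, the proof in Lemma \ref{lem:mono} that $\mu(B_\rho(q))=O(\rho^2)$ is local and uses only fields which vanish near $q$. So an arbitrary $X$ can be cut off in $B_\rho(q)$ with an error $O(\rho)$ in \eqref{eq:ss}. Let $\rho\to0$.
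\end{proof}

For the rest of this section $M$ is complete and simply connected with $K_M\le-\kappa^2\le0$. We recall the convex hull property.

\begin{lem}\label{lem:hull}
If $\Sigma$ is strongly stationary with respect to $\Gamma$, then $\Sigma\subset\cv(\Gamma)$.
\end{lem}

\begin{proof}
Let $u$ be smooth with positive definite Hessian. Apply \eqref{eq:ss} to $\eta(u)\nabla u$, where $\eta$ is nondecreasing and vanishes exactly on $(-\infty,\max_\Gamma u]$. This gives $\max_\Sigma u\le\max_\Gamma u$. By \cite{GW}, a strictly convex function is a uniform limit of such functions $u$. Apply this to $\dist(\cdot,\cv(\Gamma))+\eps\dist(\cdot,o)^2$, with $o\in M$ fixed, and let $\eps\to0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M^n$, $n\ge3$, be complete and simply connected with $K_M\le-\kappa^2\le0$. Let $\Sigma$ be a compactly supported integral $2$-varifold which is strongly stationary with respect to a graph $\Gamma$, for example an $(\mathbf M,0,\delta)$-minimal set. Put $\tau=TC(\Gamma)-\kappa^2\mathcal A(\Gamma)$.
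\begin{enumerate}
\item If $\tau<4\pi$, then $\Sigma$ obeys Plateau's laws and has finitely many $T$-points. Each tangent cone at a point of $\Sigma\cap\Gamma^{\rm reg}$ is a plane, a half-plane bounded by the tangent line of $\Gamma$, or a pair of such half-planes at an angle of at least $120^\circ$.
\item If $\tau=4\pi$, then $\Sigma$ obeys Plateau's laws, unless it is a totally geodesic cone whose type is a sum of two planes or of four half-planes with a common edge.
\item If $\tau\le2\pi C_T$, then $\Sigma$ has no $T$-points, unless it is a totally geodesic cone of type $T$.
\item If $\tau\le3\pi$, then $\Sigma\setminus\Gamma$ is smooth and embedded, unless $\Sigma$ is a totally geodesic cone of type $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p\in\Sigma\setminus\Gamma$. By Lemma \ref{lem:hull} and case (I) of Proposition \ref{prop:dens},
\begin{equation}\label{eq:tau}
2\pi\Theta(\Sigma,p)\le I(p,\infty)\le\tau.
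\end{equation}
If $\Theta(\Sigma,p)<2$, then by Theorems \ref{thm:nets} and \ref{thm:reg}, $p$ is a regular point, a $Y$-point or a $T$-point. If $\tau<4\pi$ this holds for all $p$, and Proposition \ref{prop:bdry} applies. Since $C_T>3/2$, the $T$-points cannot accumulate on $\Gamma$. They cannot accumulate off $\Gamma$ either, so they are finite in number. Together with Proposition \ref{prop:bdry}(b) this proves (1).

If the first alternative fails in (2), (3) or (4), there is a point $p$ of density $2$, $C_T$ or $3/2$, respectively. At that point equality holds in \eqref{eq:tau}. By Proposition \ref{prop:dens}, $\Sigma$ is a totally geodesic cone, and Theorem \ref{thm:nets} gives its type.
\end{proof}

\section{Regularity in spaces with a positive curvature bound}\label{sec:pos}

Let $M^n$ be complete with $K_M\le b^2$, where $b>0$. For a surface $\Sigma$ spanning $\Gamma$, write $\overline{\mathcal A}=\sup_{p\in\Sigma}\area(p\cone\Gamma)$.

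\begin{thm}\label{thm:pos}
Let $\Sigma$ be strongly stationary with respect to $\Gamma$. Suppose that $D=\operatorname{diam}(\Sigma\cup\Gamma)$ is less than $\pi/b$ and less than the injectivity radius of $M$ at each point of $\Sigma$. Then conclusions {\rm (1)--(4)} of Theorem \ref{thm:main} hold with
\[
\tau=TC(\Gamma)+\frac{b^2}2\big(\overline{\mathcal A}+\area(\Sigma)\big).
\]
If $D<\pi/(2b)$, they hold with $\tau=TC(\Gamma)+b^2\min\{\overline{\mathcal A},\area(\Sigma)\}$.
\end{thm}

\begin{proof}
Proposition \ref{prop:dens} gives \eqref{eq:tau} for the first value of $\tau$ in case (III), and for the second in case (II). The rest of the proof of Theorem \ref{thm:main} is unchanged.
\end{proof}

\begin{Rmk}
In \cite[Section 4]{GPPS} the density estimate is stated with the cone area alone, for diameters up to $\pi/b$. The argument there uses the subharmonicity of $\log\tan(br/2)$ on minimal surfaces, which holds in general only for $r\le\pi/(2b)$. For $D\ge\pi/(2b)$, Theorem \ref{thm:pos} yields the correction term $b^2\overline{\mathcal A}$ when $\area(\Sigma)\le\overline{\mathcal A}$. We do not claim it otherwise.
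\end{Rmk}

\section{Sharpness and the number of $T$-points}\label{sec:ex}

The constant $4\pi$ is optimal in $\R^n$ for every $n\ge3$. Take two nearly flat, nonplanar minimal disks in $\R^3\subset\R^n$ which cross transversally and have disjoint, nearly circular boundaries. Their sum is strongly stationary, is not a cone, and has points of density $2$, while $TC(\Gamma)$ is as close to $4\pi$ as we wish. For $n\ge4$, the exception in Theorem \ref{thm:main}(2) occurs even among minimizing sets: take the unit disks in two orthogonal planes which meet only at the origin (see \cite{D1}). The exception in (3) occurs for the edges of a regular tetrahedron \cite{GY}.

A single $T$-point already requires $TC(\Gamma)\ge2\pi C_T$ in $\R^n$. One might therefore expect that there is at most one when $TC(\Gamma)<4\pi$. This is false, and the finiteness in Theorem \ref{thm:main}(1) cannot be replaced by any uniform bound.

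\begin{thm}\label{thm:many}
For each $m\ge1$ there are a graph $\Gamma\subset\R^3$ with $TC(\Gamma)<4\pi$ and a set $\Sigma$ with at least $m$ $T$-points which is $(\mathbf M,0,\delta)$-minimal with respect to $\Gamma$ for every $\delta$.
\end{thm}

\begin{proof}
The graph will be long and thin, with rectangular cross sections whose longer side changes direction $m$ times.

\smallskip
\emph{Step 1. The graph.}
Let $\beta=\sqrt3-1$ and $l=1+1/\beta$. For $\eta>0$ define $u,v$ on $[0,l]$ by
\begin{align*}
u&=z+\eta z(1-z),& v&=u+\eta^2\sin((m+1)\pi z)&&(0\le z\le1),\\
u&=1-\beta(z-1),& v&=1&&(1\le z\le l).
\end{align*}
For small $\eta$, both are concave on $[0,l]$ and positive on $(0,l)$. Put
\[
P_1=(u,v),\quad P_2=(-u,v),\quad P_3=(-u,-v),\quad P_4=(u,-v).
\]
Let $\Gamma$ consist of the four arcs $\gamma_i(z)=(\eps P_i(z),z)$ and the segment $\gamma_0$ joining the points $(0,\pm\eps,l)$.

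The total curvature of $\gamma_i$, including its corner at $z=1$, is at most $\eps$ times the variation of $(u',v')$. This variation is $|(1,1)-(-\beta,0)|+O(\eta)=2+O(\eta)$.

At the origin, $\angle(T_1,e)+\angle(T_3,e)\ge\angle(T_1,T_3)$, and likewise for $T_2,T_4$. Hence
\[
tc(0)\le2\pi-4\arctan\big(\eps(\sqrt2+O(\eta))\big).
\]

At $q=(0,\eps,l)$ the tangents have the directions $(0,-1,0)$ and $(\pm\eps\beta,0,-1)$. By the triangle inequality, a direction $e$ which minimizes the sum of the three angles is within $O(\eps)$ of $(0,0,-1)$. Let $e$ have the direction $(x,y,-1)$. Up to $O(\eps^2)$ the sum is then
\[
\frac\pi2+y+|(x-\eps\beta,y)|+|(x+\eps\beta,y)|\ge\frac\pi2+y+2\sqrt{\eps^2\beta^2+y^2}\ge\frac\pi2+\sqrt3\,\eps\beta.
\]
So $tc(q)\le\pi-\sqrt3\,\eps\beta+O(\eps^2)$, and the same holds at $(0,-\eps,l)$. Altogether,
\[
TC(\Gamma)\le4\pi+\eps\big(2+2\sqrt3-4\sqrt2+O(\eta)\big)+O(\eps^2).
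\]
As $2+2\sqrt3-4\sqrt2<-0.19$, we can fix $\eta$ so that $TC(\Gamma)<4\pi$ for all small $\eps$.

\smallskip
\emph{Step 2. The surface.}
We use flat chains with coefficients in $G=(\mathbb Z/2)^3$, where every nonzero element has norm $1$. Chains of finite mass are then rectifiable, the mass is the measure of the carrying set, and the usual compactness theorem holds \cite{Fleming}. Let $g_1,g_2,g_3$ be a basis of $G$, and let $g_4=g_1+g_2+g_3$. Then
\[
Z=\sum_{i=1}^4g_i[\gamma_i]+(g_1+g_2)[\gamma_0]
\]
is a cycle in the convex body $K=\{0\le z\le l,\ |x|\le\eps u(z),\ |y|\le\eps v(z)\}$. Projection onto $K$ does not increase mass, so there is a mass minimizing chain $S$ with $\partial S=Z$ whose support $\Sigma$ lies in $K$.

The carrying set of $S$ is stationary off $\Gamma$, and hence agrees with $\Sigma$ up to a null set. For $\phi$ as in Definition \ref{df:min} we have $\partial\phi_\#S=Z$, and so
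\[
\Ha^2(\Sigma)\le\mathbf M(\phi_\#S)\le\Ha^2(\Sigma\setminus W)+\Ha^2(\phi(\Sigma\cap W)).
\]
Thus $\Sigma$ is $(\mathbf M,0,\delta)$-minimal, and Theorem \ref{thm:main}(1) applies. The coefficient of $S$ is locally constant on the regular part of $\Sigma$. At a $Y$-point the three coefficients add up to zero. We call this unordered triple the \emph{label} of the point. It is constant along each $Y$-curve.

For $0<z<1$, the dihedral angle of $K$ at $\gamma_i(z)$ is close to $90^\circ$. By Theorem \ref{thm:main}(1), the tangent cones of $\Sigma$ there are half-planes. By Theorem \ref{thm:reg}(b), singular points do not accumulate at $\gamma_i(z)$.

\smallskip
\emph{Step 3. Cross sections.}
For $u\ne v$, the unique shortest connected set containing $P_1(z),\dots,P_4(z)$ is the Steiner tree $Q_z$ whose middle edge is parallel to the longer sides of the rectangle (see \cite{GP}). Its length is
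\[
\ell(z)=2\max(u,v)+2\sqrt3\min(u,v).
\]
If $u<v$, the edges from $P_1$ and $P_2$ meet at one of its two triple points. If $u>v$, the edges from $P_1$ and $P_4$ do.

A $1$-chain with boundary $\sum g_i[P_i(z)]$ has mass at least $\ell(z)$, with equality only if it is carried by $Q_z$. Indeed, for $i\le3$ its $g_i$-component is a mod $2$ chain with boundary $[P_i]+[P_4]$, and so contains a path from $P_i$ to $P_4$. By slicing,
\[
e(J):=\Ha^2(\Sigma\cap(\R^2\times J))-\eps\int_J\ell\,dz\ge0
\]
for every interval $J\subset[0,l]$. On the other hand, the trees $\eps Q_z\times\{z\}$ sweep out a chain of mass $\eps\int_0^l\ell+O(\eps^2)$. Its boundary is $Z$ plus finitely many horizontal cycles, at heights where $u=v$. Each of these bounds a chain of mass $O(\eps^2)$. Hence $e([0,l])=O(\eps^2)$.

The set $\{z\in(0,1):u\ne v\}$ has $m+1$ components. Fix a compact interval in one of them. It contains at least $\mathrm{const}/\eps$ disjoint intervals $(z_\eps-\eps,z_\eps+\eps)$, so on one of these $e=O(\eps^3)$. Along a subsequence, $z_\eps\to z_0$. Translate $S$ by $(0,0,-z_\eps)$ and dilate by $1/\eps$. In the slab $\{|z|<1\}$ the resulting chains have mass tending to $2\ell(z_0)$. They subconverge to a chain whose boundary in the slab is $\sum g_i[P_i(z_0)\times\R]$. Almost every slice of the limit has mass at least $\ell(z_0)$. So the limit is carried by $Q_{z_0}\times(-1,1)$, and no mass is lost. It follows that the area measures converge, and by Allard's compactness theorem so do the varifolds.

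By Theorem \ref{thm:reg}(b), for small $\eps$ the rescaled surface in $\{|z|<\frac12\}$ consists of five sheets, $C^1$ close to those of $Q_{z_0}\times\R$. The sheet bounded by $\gamma_i$ has coefficient $g_i$. Thus the plane $\{z=z_\eps\}$ meets the singular set of $\Sigma$ transversally in two $Y$-points. Exactly one of them has the label $\{g_1,g_2,g_1+g_2\}$ if $u(z_0)<v(z_0)$, and neither has it if $u(z_0)>v(z_0)$.

\smallskip
\emph{Step 4. Counting.}
Passing to successive subsequences, we find one $\eps$ for which there are $m+1$ such planes, one for each component. We now follow the $Y$-curves, as in \cite[Section 18]{D1}. Suppose that there is no $T$-point between two consecutive planes. By Step 2, the $Y$-points with label $\{g_1,g_2,g_1+g_2\}$ in the closed slab between them form a compact $1$-manifold. Since $u-v$ has opposite signs on the two planes, this manifold has exactly one boundary point, which is impossible. So each of the $m$ open slabs contains a $T$-point.
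\end{proof}

\end{document}
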